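\documentclass{article}
\usepackage{latexsym,amssymb}

\title{Bounding the representation dimension of algebraic tori, with and without restrictions on the splitting group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
B. Heath [4] conjectured that the least integer $r(n)$ such that every $n$-dimensional algebraic torus, over every field, embeds in ${\rm GL}_{r(n)}$ is $2,6,12,24,40,72$ for $n=1,\ldots,6$, and is $2^{n}$ for $n\geq 7$. We prove this in all dimensions. We also carry over to tori G.R. Robinson's approach [9] to exponential bounds for hereditary classes of finite linear groups. Together, these give:

\medskip
\noindent {\bf Theorem:} \emph{There is an absolute constant $c<2$ for which the following holds. Let ${\bf P}$ define a non-empty class of finite groups which is closed under taking sections, and let $r({\bf P},n)$ be the largest representation dimension of an $n$-dimensional torus whose splitting group has ${\bf P}$.}

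\medskip
\noindent i) \emph{If all elementary Abelian $2$-groups have ${\bf P}$, then $r({\bf P},n)=2^{n}$ for all $n\geq 7$.}

\medskip
\noindent ii) \emph{Otherwise, $r({\bf P},n)\leq c^{n+o(n)}$.}

\medskip
We determine exactly which properties give subexponential growth. We also deduce that, for $n\geq 7$, the largest essential dimension of an $n$-dimensional torus is $2^{n}-n$.
\end{abstract}

\section{Introduction, definitions, and statement of main results}

A \emph{lattice} is a free Abelian group of finite rank. When $L$ is a lattice and $G$ is a finite subgroup of ${\rm GL}(L)$, the \emph{symmetric rank} $s(G,L)$ is the least size of a $G$-stable subset of $L$ which generates $L$. We write $r(n)$ for the largest value of $s(G,L)$ with $L$ of rank $n\geq 1$.

\medskip
The \emph{representation dimension} of an algebraic torus $T$ is the least dimension of a faithful representation of $T$ over its field of definition. The absolute Galois group acts on the character lattice $L$ of $T$ through a finite group $G$, the \emph{splitting group}. The representations of $T$ correspond to the finite $G$-stable multisets in $L$, and the faithful ones to those which generate $L$. Hence the representation dimension is $s(G,L)$ (see [4, Theorem 2.9]). Every pair $(G,L)$ arises over some field, so the two descriptions of $r(n)$ agree.

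\medskip
Symmetric ranks of lattices for Weyl groups were studied by N. Lemire [5]. Heath [4] showed that the numbers in the next theorem are lower bounds for $r(n)$, and conjectured that they are exact (see also [3, Conjecture 5.1]). He proved this for irreducible tori with $n\leq 11$, and for irreducible tori in certain prime dimensions. Our first result removes both restrictions.

\medskip
\noindent {\bf Theorem 1.1:} \emph{For $n=1,2,3,4,5,6$ we have $r(n)=2,6,12,24,40,72$ respectively. For every $n\geq 7$ we have $r(n)=2^{n}$.}

\medskip
As in [9], a property ${\bf P}$ of finite groups is called \emph{hereditary} if it passes to subgroups and to quotients. We assume that the trivial group has ${\bf P}$. Robinson proved that if some finite group fails to have ${\bf P}$, then every finite subgroup of ${\rm GL}(n,\mathbb{C})$ with ${\bf P}$ has an Abelian normal subgroup of index at most $c({\bf P})^{n-1}$, for some constant $c({\bf P})$. In his setting, the growth is governed by the alternating groups in the class. In ours, that role falls to the elementary Abelian groups.

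\medskip
Let $r({\bf P},n)$ be the largest value of $s(G,L)$ with $L$ of rank $n$ and $G$ having ${\bf P}$. Let $p({\bf P})$ be the least prime $p$ such that all elementary Abelian $p$-groups have ${\bf P}$, with $p({\bf P})=\infty$ if there is no such prime.

\medskip
\noindent {\bf Theorem 1.2:} \emph{There is an absolute constant $c<2$ such that the following hold for each hereditary property ${\bf P}$, where $p=p({\bf P})$.}

\medskip
\noindent i) \emph{If $p=2$, then $r({\bf P},n)=2^{n}$ for all $n\geq 7$.}

\medskip
\noindent ii) \emph{If $p$ is an odd prime, then $$p^{\lfloor n/(p-1)\rfloor}\leq r({\bf P},n)\leq c^{n+o(n)}.$$ If $p\geq 17$, then also $r({\bf P},n)\leq (3p)^{n/(p-1)+o(n)}$.}

\medskip
\noindent iii) \emph{If $p=\infty$, then $r({\bf P},n)=2^{o(n)}$.}

\medskip
The terms $o(n)$ depend on ${\bf P}$. In part ii), the logarithm of the growth rate is determined up to a factor which tends to $1$ with increasing $p$. We do not determine the exact rate for any odd prime.

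\medskip
We give two consequences of Theorem 1.1 at once. Both use the lattice $$L_{n}=\mathbb{Z}^{n}+\mathbb{Z}({\textstyle\frac{1}{2}},\ldots,{\textstyle\frac{1}{2}})$$ and the group $S_{n}^{\pm}$ of the $2^{n}$ diagonal sign changes. Each vector of $L_{n}\backslash\mathbb{Z}^{n}$ has all its coordinates non-zero, so its orbit has size $2^{n}$.

\medskip
\noindent {\bf Corollary 1.3:} \emph{For $n\geq 7$, every $n$-dimensional torus has essential dimension at most $2^{n}-n$. Equality holds for a torus over $\mathbb{Q}$.}

\medskip
\noindent {\bf Proof:} A faithful representation of a torus is generically free, so one of dimension $N$ shows that the essential dimension is at most $N-n$. This gives the upper bound.

\medskip
L\"otscher, MacDonald, Meyer and Reichstein [6] proved that if the characteristic is not $2$ and the splitting group is a $2$-group, then the essential dimension is $N-n$, where $N$ is the least dimension of a representation whose kernel is finite of odd order. Realize $(S_{n}^{\pm},L_{n})$ over $\mathbb{Q}$ by a multiquadratic extension. The weights of such a representation generate a sublattice of odd index, so one of them lies outside $\mathbb{Z}^{n}$. Hence $N\geq 2^{n}$.

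\medskip
Duncan, Heath and Urech [3] used automorphisms of tori to give exponential lower bounds for the representation dimensions of finite subgroups of Cremona groups. The next corollary shows how far such examples can go.

\medskip
\noindent {\bf Corollary 1.4:} \emph{For $n\geq 7$, every finite group of automorphisms of the variety $T=(\mathbb{C}^{\times})^{n}$ has a faithful complex representation of dimension at most $2^{n}$, and this bound is attained.}

\medskip
\noindent {\bf Proof:} Such a group permutes the monomials up to scalars, and so acts on the character lattice. It acts faithfully on the linear span of any stable generating set of monomials. Now apply Theorem 1.1.

\medskip
For the second assertion, identify the character lattice with $L_{n}$, and take the semidirect product of the $4$-torsion subgroup of $T$ with $S_{n}^{\pm}$. The weights of a faithful representation generate $L_{n}/4L_{n}$, so one of them is represented by a vector outside $\mathbb{Z}^{n}$. As $4L_{n}\subseteq 2\mathbb{Z}^{n}$, the $2^{n}$ images of that vector are distinct modulo $4L_{n}$.

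\section{Further description of results and proofs}

The idea which we take from [9], and from its predecessor [8], is to work with a quantity whose exponential rate survives the passage to direct summands and to blocks of imprimitivity. The group which permutes the blocks is controlled by an exponential bound for permutation groups. Heredity excludes large alternating sections, and the primitive groups which remain are small.

\medskip
In [9] that quantity is an index in $G$. For our purpose indices and orders are too large, since even a $3$-subgroup of ${\rm GL}(n,\mathbb{Z})$ may have order about $3^{3n/4}>2^{n}$. We use instead the size of the largest orbit on $L/2L$. Section 4 shows that this controls $s(G,L)$ up to a factor $2n^{2}$, and Sections 6 and 7 apply Robinson's scheme to it. This yields parts ii) and iii) of Theorem 1.2. The classification of the finite simple groups is used there, in Section 6.

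\medskip
The exact value in Theorem 1.1 needs a separate argument, which is elementary and does not use the classification. By classical results of Minkowski and Voronoi, the vectors defining the facets of the Voronoi cell generate $L$, and there are at most two of them in each non-zero class modulo $2L$. They have been used as a canonical generating set in [2], and they give $r(n)\leq 2^{n+1}-2$. The problem is therefore to make do with half of the classes.

\medskip
We select a subset of these vectors in which every relation of length three modulo $2L$ lifts to a relation in $L$. The identity behind this is familiar from the reduction theory of three-dimensional lattices. If a minimal stable generating set drawn from this subset has several orbits, then Kneser's addition theorem gives the bound $2^{n}$. If it is a single orbit which covers more than half of $L/2L$, then it fills most of a quadric over $\mathbb{F}_{2}$, and so contains many triangles. A standard second moment inequality limits the number of triangles, and the two estimates are compatible only when $n\leq 6$.

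\medskip
Throughout, $L$ has rank $n$ and $V=L/2L$. We use without further comment that a prime divisor $\ell$ of the order of a finite subgroup of ${\rm GL}(n,\mathbb{Q})$ satisfies $\ell-1\leq n$.

\section{Bounds imposed by elementary Abelian groups and Weyl groups}

\noindent {\bf Lemma 3.1:} \emph{If all elementary Abelian $p$-groups have ${\bf P}$, then $r({\bf P},n)\geq p^{\lfloor n/(p-1)\rfloor}$.}

\medskip
\noindent {\bf Proof:} Let $k=\lfloor n/(p-1)\rfloor$, which we may suppose positive, and let $\zeta$ be a primitive $p$-th root of unity. The group $\langle\zeta\rangle^{k}$ acts coordinatewise on $$\mathbb{Z}[\zeta]^{k}+\mathbb{Z}(1-\zeta)^{-1}(1,\ldots,1).$$ Any generating set contains a vector outside $\mathbb{Z}[\zeta]^{k}$. All coordinates of that vector are non-zero, so its orbit has size $p^{k}$. Adding trivial summands to reach rank $n$ does not decrease the symmetric rank.

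\medskip
For $p=2$ this is the pair $(S_{n}^{\pm},L_{n})$. The lower bounds in Theorem 1.1 are known from [4], and we include the remaining ones for completeness.

\medskip
\noindent {\bf Lemma 3.2:} \emph{For $n=2,3,4,5,6$ we have $r(n)\geq 6,12,24,40,72$ respectively.}

\medskip
\noindent {\bf Proof:} Take the root lattices $A_{2},D_{3},D_{4},D_{5},E_{6}$, with the Weyl groups of types $G_{2},B_{3},F_{4},B_{5},E_{6}$ respectively. The stabilizer of a non-zero vector is a proper parabolic subgroup. For $G_{2}$ and $F_{4}$, such subgroups have index at least $6$ and $24$.

\medskip
For $n=3,5$, a vector of $D_{n}$ with orbit of size less than $2n(n-1)$ is conjugate to $(x,0,\ldots,0)$ or $(x,\ldots,x)$. Here $x$ is even, so the vector lies in the proper sublattice $2\mathbb{Z}^{n}$. A vector of $E_{6}$ with orbit of size less than $72$ is conjugate to a multiple of a minuscule weight, so lies in the proper sublattice $3E_{6}^{\ast}$.

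\section{Novel vectors, and the case of several orbits}

Fix a $G$-invariant inner product on $L\otimes\mathbb{R}$. We call $v\in L$ \emph{novel} if it does not lie in the subgroup generated by the vectors of $L$ which are strictly shorter than $v$. The set of novel vectors is stable under $G$ and under $-1$. It generates $L$, by induction on length. Note that if $x,y\in L$ and $x+y$ is novel, then
$$|x+y|\leq\max(|x|,|y|).\eqno(4.1)$$

\medskip
\noindent {\bf Lemma 4.1:} \emph{Let $u,v,w$ be novel.}

\medskip
\noindent i) \emph{We have $u\notin 2L$. If $u-v\in 2L$, then $v=\pm u$.}

\medskip
\noindent ii) \emph{If $u+v+w\in 2L$, then $u\pm v\pm w=0$ for some choice of signs.}

\medskip
\noindent {\bf Proof:} i) The first assertion is clear. For the second, we may suppose that $|v|\leq|u|$. The lattice vectors $x=(u+v)/2$ and $y=(u-v)/2$ have sum $u$, and $|x|^{2}+|y|^{2}\leq|u|^{2}$. By (4.1), one of them is zero.

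\medskip
\noindent ii) Consider the four lattice vectors $$\frac{u+v+w}{2},\quad\frac{u-v-w}{2},\quad\frac{-u+v-w}{2},\quad\frac{-u-v+w}{2}.$$ Their sum is zero, and their squared lengths add up to $|u|^{2}+|v|^{2}+|w|^{2}$. Call them $y_{0},y_{1},y_{2},y_{3}$, where $y_{0}$ is a shortest one. Up to sign and order, $u,v,w$ are the three vectors $y_{0}+y_{i}$ with $i>0$. By (4.1), $$\sum_{i=0}^{3}|y_{i}|^{2}=\sum_{i=1}^{3}|y_{0}+y_{i}|^{2}\leq\sum_{i=1}^{3}|y_{i}|^{2}.$$ Hence $y_{0}=0$.

\medskip
\noindent {\bf Lemma 4.2:} \emph{If all orbits of $G$ on $V$ have size at most $N$, then $s(G,L)\leq 2n^{2}N$.}

\medskip
\noindent {\bf Proof:} For $i=1,\ldots,n$, let $v_{i}$ be a shortest vector of $L$ outside the real span of $v_{1},\ldots,v_{i-1}$. These vectors are novel. By Hadamard's inequality and Minkowski's second theorem, they generate a sublattice of index at most $n^{n/2}$. Adjoining a novel vector from outside a sublattice at least halves its index. Thus $L$ is generated by at most $n+\frac{n}{2}\log_{2}n\leq n^{2}$ novel vectors. By Lemma 4.1 i), each of them has an orbit of size at most $2N$.

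\medskip
For the rest of this section and in Section 5, we assume that $-1\in G$. This is no loss for Theorem 1.1, since enlarging $G$ cannot decrease $s(G,L)$. There are finitely many novel vectors, by Lemma 4.1 i). Let $X$ be minimal among the $G$-stable sets of novel vectors which generate $L$. Let $A$ be its image in $V$, and put $a=|A|$. Then $0\notin A$ and $$s(G,L)\leq|X|=2a.$$

\medskip
\noindent {\bf Proposition 4.3:} \emph{If $G$ is not transitive on $X$, then $a\leq 2^{n-1}$.}

\medskip
\noindent {\bf Proof:} Let $O$ be an orbit in $X$, and let $B$ and $C$ be the images in $V$ of $O$ and $X\backslash O$. Both are non-empty.

\medskip
We claim that $B+C$ is disjoint from $A$. If not, Lemma 4.1 ii) gives a relation $u\pm v\pm w=0$ with $u\in O$, $v\in X\backslash O$ and $w\in X$. If $w\in O$, then the orbit of $v$ may be removed from $X$. If $w\notin O$, then $O$ may be removed. Either possibility contradicts minimality.

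\medskip
Let $K=\{x\in V:x+B+C=B+C\}$. Kneser's theorem [10, Theorem 5.5] states that $$|B+K|+|C+K|\leq|B+C|+|K|.$$ As $B+C$ is a union of cosets of $K$, it is disjoint from $A+K$.

\medskip
If $B+K$ meets $C+K$, then they share a coset of $K$, so $|A+K|\leq|B+C|$. Hence $2a\leq 2^{n}$.

\medskip
Otherwise, $K$ is disjoint from $B+C$. It is also disjoint from $A+K$, because an element of $B\cap K$ would give $C\subseteq B+C$, and similarly with $B$ and $C$ exchanged. Hence $$2a\leq 2|A+K|\leq|A+K|+|B+C|+|K|\leq 2^{n}.$$

\section{The orthogonal cases, and the proof of Theorem 1.1}

We use standard facts about quadratic forms over $\mathbb{F}_{2}$, for which see [11].

\medskip
\noindent {\bf Lemma 5.1:} \emph{The space $V$ carries a non-zero $G$-invariant quadratic form $q$. Let $R$ be the radical of its polar form. Then either $q$ takes each value on exactly half of $V$, or $q$ is induced by a non-degenerate form on $W=V/R$, of dimension $2m>0$. In the second case, one value is taken exactly $2^{n-1}(1+2^{-m})$ times. That value is $0$ for forms of plus type, and $1$ for forms of minus type.}

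\medskip
\noindent {\bf Proof:} Scale a positive definite $G$-invariant rational quadratic form so that its values on $L$ are integers with greatest common divisor $1$, and reduce modulo $2$. The resulting form $q$ is additive on $R$. If $q(x)=1$ for some $x\in R$, then translation by $x$ exchanges the two level sets. Otherwise $q$ factors through $W$, and the count is the usual one.

\medskip
By Proposition 4.3 and Section 3, Theorem 1.1 follows from:

\medskip
\noindent {\bf Proposition 5.2:} \emph{Suppose that $G$ is transitive on $X$ and that $a>2^{n-1}$. Then $2\leq n\leq 6$, and $a\leq 3,6,12,20,36$ for $n=2,3,4,5,6$ respectively.}

\medskip
We keep these hypotheses for the rest of the section. Note that $a$ divides $|G|$. Call $\alpha,\beta\in A$ \emph{adjacent} if $\alpha+\beta\in A$. This defines a graph on $A$, which is regular, say of valency $t$.

\medskip
\noindent {\bf Lemma 5.3:} i) \emph{We have $t+4\leq 4a/n$.}

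\medskip
\noindent ii) \emph{If the graph has a proper colouring with $k$ colours, then $$\frac{t}{a}\leq\frac{4}{n}\left(1-\frac{1}{k}\right).$$}

\noindent iii) \emph{The set $A\cup\{0\}$ contains no $3$-dimensional subspace.}

\medskip
\noindent {\bf Proof:} Choose $v_{\alpha}\in X$ above each $\alpha\in A$. These vectors span $L\otimes\mathbb{R}$, so there is a unique inner product for which the operator $$S:x\mapsto\sum_{\alpha\in A}\langle x,v_{\alpha}\rangle v_{\alpha}$$ is $a/n$ times the identity. We use this inner product in the present proof only. By uniqueness it is $G$-invariant, so the $v_{\alpha}$ have equal lengths. Taking traces, they are unit vectors. If $\alpha$ and $\beta$ are adjacent, then $v_{\alpha}\pm v_{\beta}=\pm v_{\alpha+\beta}$ by Lemma 4.1 ii), so $\langle v_{\alpha},v_{\beta}\rangle=\pm\frac{1}{2}$.

\medskip
For i), we have $$\frac{a}{n}=\sum_{\beta\in A}\langle v_{\alpha},v_{\beta}\rangle^{2}\geq 1+\frac{t}{4}.$$

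For ii), write $S=S_{1}+\cdots+S_{k}$ according to the colours. Then ${\rm tr}(S_{i}S_{j})$ is the sum of $\langle v_{\alpha},v_{\beta}\rangle^{2}$ over $\alpha$ of colour $i$ and $\beta$ of colour $j$. By the Cauchy--Schwarz inequality, $$\frac{at}{4}\leq{\rm tr}(S^{2})-\sum_{i}{\rm tr}(S_{i}^{2})\leq\left(1-\frac{1}{k}\right){\rm tr}(S^{2})=\left(1-\frac{1}{k}\right)\frac{a^{2}}{n}.$$

For iii), let $\alpha,\beta,\gamma$ be a basis of such a subspace. Then $\alpha$ is adjacent to each of $\beta,\gamma,\beta+\gamma$. Taking the inner product of $v_{\alpha}$ with the relation $v_{\beta}\pm v_{\gamma}\pm v_{\beta+\gamma}=0$ gives $\pm\frac{1}{2}\pm\frac{1}{2}\pm\frac{1}{2}=0$, which is impossible.

\medskip
\noindent {\bf Proof of Proposition 5.2:} The orbit $A$ lies in a level set $Q$ of $q$. As $a>2^{n-1}$, we are in the second case of Lemma 5.1, and $|Q|=2^{n-1}(1+2^{-m})$. In particular, $n\geq 2$.

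\medskip
Let $\overline{A}$ be the image of $A$ in $W$, and put $b=|\overline{A}|$ and $h=|R|=2^{n-2m}$. By transitivity, the fibres of $A\to\overline{A}$ have a common size $f\leq h$, and $a=bf$. Hence
$$b>2^{2m-1}\quad\mbox{and}\quad\frac{h}{f}<\frac{b}{2^{2m-1}}.\eqno(5.1)$$
Since $\overline{A}$ is an orbit with more than one element, $0\notin\overline{A}$.

\medskip
Let $\alpha\in A$, and let $e$ be the value of $q$ on $Q$. The function $x\mapsto q(x)+q(x+\alpha)$ is affine and non-constant, because $\alpha\notin R$. Expanding the sum over $x\in V$ of $\frac{1}{4}(1+(-1)^{q(x)+e})(1+(-1)^{q(x+\alpha)+e})$ therefore gives
$$|Q\cap(Q+\alpha)|=2^{n-2}(1+2^{1-m}).\eqno(5.2)$$

We first dispose of three cases.

\medskip
\noindent \emph{Plus type, $m=1$.} There are only two non-zero singular vectors in $W$, contrary to (5.1).

\medskip
\noindent \emph{Plus type, $m\geq 3$.} There is a totally singular $3$-dimensional subspace of $V$ which meets $R$ trivially. The full isometry group of $(V,q)$ is transitive on $Q\backslash R$: use Witt's theorem on a complement to $R$, together with the isometries which act trivially on both $R$ and $W$. More than $\frac{8}{9}$ of $Q\backslash R$ lies in $A$. Thus a random isometry carries all seven non-zero vectors of our subspace into $A$ with probability at least $1-\frac{7}{9}$. This contradicts Lemma 5.3 iii).

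\medskip
\noindent \emph{Minus type, $m\geq 4$.} Here $n\geq 8$. By (5.2), $$t\geq 2^{n-2}(1+2^{1-m})-2(|Q|-a)\geq 2a-25\cdot 2^{n-5}.$$ With Lemma 5.3 i), this gives $$\left(2-\frac{4}{n}\right)a\leq 25\cdot 2^{n-5}-4.$$ For $n\geq 10$ we obtain $a<\frac{125}{8}\cdot 2^{n-5}<2^{n-1}$, and for $n=9$ we obtain $a\leq 254$. Both contradict the hypothesis. For $n=8$, we find that $a$ is $129$ or $130$. Then $43$ or $13$ divides $|G|$, which is impossible.

\medskip
In the four remaining cases, $\overline{A}$ consists of all non-zero vectors in the image of $Q$. This follows from (5.1) for minus type with $m=1$ and for plus type with $m=2$. For minus type with $m=2$, we have $b\in\{9,10\}$, and $b$ divides $|{\rm O}^{-}(4,2)|=120$. For minus type with $m=3$, we have $33\leq b\leq 36$, and $b$ divides $|{\rm O}^{-}(6,2)|=2^{7}\cdot 3^{4}\cdot 5$.

\medskip
Define adjacency on $\overline{A}$ as on $A$, and let $\tau$ be its valency. Adjacent elements of $A$ have adjacent images, so a proper colouring of $\overline{A}$ lifts to $A$. Fix $\alpha\in A$ and a neighbour $\overline{\beta}$ of its image. The sets $A$ and $A+\alpha$ each have $f$ elements in the coset $\overline{\beta}$ of $R$, so they have at least $2f-h$ common elements there. Hence
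$$\frac{t}{a}\geq\frac{\tau}{b}\left(2-\frac{h}{f}\right).\eqno(5.3)$$

\noindent a) \emph{Minus type, $m=1$.} The graph $\overline{A}$ is a triangle, so $b=3$, $\tau=2$, and we may take $k=3$. By (5.3) and Lemma 5.3 ii), $2-h/f\leq 4/n$. Since $h/f<3/2$, we have $n\leq 7$. For $n=2,3,4$, we have $a\leq 3h=3,6,12$. For $n=5,6,7$, the inequality $f\leq hn/(2n-4)$ gives $a\leq 18,36,66$. If $n=7$, then $a>64$ and $3$ divides $a$, so $a=66$. This is impossible, as $11$ does not divide $|G|$.

\medskip
\noindent b) \emph{Plus type, $m=2$.} We may take $W$ to be the space of $2\times 2$ matrices, with $q$ the determinant. The nine matrices of rank one form a $3\times 3$ grid, in which adjacency means sharing a row or a column. So $b=9$, $\tau=4$, and we may take $k=3$. By (5.1), (5.3) and Lemma 5.3 ii), $$\frac{7}{18}<\frac{t}{a}\leq\frac{8}{3n}.$$ Thus $n\leq 6$, and $a\leq 9h=9,18,36$ for $n=4,5,6$.

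\medskip
\noindent c) \emph{Minus type, $m=2$.} We may take $W$ to be the space of subsets of $\mathbb{Z}/5\mathbb{Z}$ of even size, with $q$ equal to half the size. Then $\overline{A}$ is the set of ten pairs, and distinct pairs are adjacent when they meet. So $b=10$ and $\tau=6$. Colouring $\{i,j\}$ by $i+j$, we may take $k=5$. We obtain $$\frac{9}{20}<\frac{t}{a}\leq\frac{16}{5n},$$ so $n\leq 7$. If $n=7$, then $h=8$ and $f\geq 7$, so (5.3) gives $t/a\geq\frac{18}{35}>\frac{16}{35}$. If $n=6$, then $f=h=4$, so $t/a\geq\frac{3}{5}>\frac{8}{15}$. Both are impossible. For $n=4,5$, we have $a\leq 10h=10,20$.

\medskip
\noindent d) \emph{Minus type, $m=3$.} Here $b=36$, and $\tau=20$ by (5.2). By (5.1), (5.3) and Lemma 5.3 i), we have $\frac{35}{72}<\frac{4}{n}$, so $n\leq 8$. Then $h\leq 4$ and $f>\frac{8}{9}h$, so $f=h$. Now Lemma 5.3 i) gives $20h+4\leq 144h/n$. This fails for $(n,h)=(7,2)$ and for $(8,4)$. Hence $n=6$ and $a=36$.

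\medskip
This completes the proof of Proposition 5.2, and with it the proof of Theorem 1.1.

\section{Removing the simple groups and the small primes}

\noindent {\bf Proposition 6.1:} \emph{Let $p$ be an odd prime with $p\leq p({\bf P})$. Then every finite subgroup $G$ of ${\rm GL}(n,\mathbb{Z})$ with ${\bf P}$ has a solvable subgroup $H$ of index $2^{o(n)}$ such that all prime divisors of $|H|$ are at least $p$. The bound on the index depends only on ${\bf P}$, $p$ and $n$.}

\medskip
\noindent {\bf Proof:} Choose $\rho$ such that, for each prime $\ell<p$, the elementary Abelian group of order $\ell^{\rho}$ fails to have ${\bf P}$. None of these groups is a section of $G$.

\medskip
Let $g\in G$. The characteristic polynomial of $g$ is a product of cyclotomic polynomials. Hence each prime power dividing the order of $g$ is at most $2n$, and the odd primes $\ell$ dividing that order satisfy $\sum(\ell-1)\leq n$. There are at most $\sqrt{n}$ such primes. So the elements of $G$, and of its sections, have order at most $(2n)^{1+\sqrt{n}}$.

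\medskip
Let $T$ be a non-Abelian composition factor of $G$. We use the classification to show that $|T|=2^{o(n)}$. If $T$ is alternating, its degree is bounded in terms of $\rho$. If $T$ is of Lie type, its rank is bounded in terms of $\rho$, because its Weyl group is a section of $T$. In that case, if $u$ is the size of the underlying field, then $|T|\leq u^{O(1)}$, and $T$ has an element of order at least $(u-1)/2$. The previous paragraph now gives $|T|\leq\exp(O(\sqrt{n}\log 2n))$. The finitely many remaining simple groups do not affect this estimate.

\medskip
Let $S$ be the largest solvable normal subgroup of $G$. Then $G/S$ embeds in the automorphism group of its socle, which is a direct product of non-Abelian simple groups. There are fewer than $\rho$ factors, since each has even order. Each factor $T$ is generated by two elements, so $|{\rm Aut}(T)|\leq|T|^{2}$. It follows that $[G:S]=2^{o(n)}$.

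\medskip
Let $\ell<p$ be prime, and let $B$ be a maximal Abelian normal subgroup of a Sylow $\ell$-subgroup $P$ of $S$. Then $B$ is generated by fewer than $\rho$ elements, so $|B|\leq(2n)^{\rho}$. Also $C_{P}(B)=B$, so $[P:B]\leq|{\rm Aut}(B)|\leq|B|^{\rho}$. Thus $|P|\leq(2n)^{\rho(\rho+1)}$. We may therefore take $H$ to be a Hall subgroup of $S$ for the set of primes which are at least $p$.

\section{Bounding the largest orbit for groups of odd order}

In this section, $p$ is an odd prime, and $H$ is a finite solvable group whose order has no prime divisor less than $p$.

\medskip
\noindent {\bf Definition 7.1:} For a finite-dimensional $\mathbb{Q}H$-module $U$, we let $\omega(U)$ be the size of a largest orbit of $H$ on $\Lambda/2\Lambda$, where $\Lambda$ is an $H$-stable lattice spanning $U$.

\medskip
The composition factors of $\Lambda/2\Lambda$ do not depend on $\Lambda$, and the module is semisimple since $|H|$ is odd. So $\omega(U)$ is well defined, and $\omega(U\oplus U')\leq\omega(U)\omega(U')$.

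\medskip
We begin with the primitive groups. The argument is a rational form of the treatment of the Fitting subgroup in [8] and [9].

\medskip
\noindent {\bf Lemma 7.2:} \emph{Suppose that $H\neq 1$ is an irreducible primitive subgroup of ${\rm GL}(d,\mathbb{Q})$. Then $d\geq p-1$ and $|H|\leq d^{13/2}$. If $d<p(p-1)$, then $|H|\leq d^{2}$. If $d<2p$, then $|H|\leq d+1$.}

\medskip
\noindent {\bf Proof:} By primitivity, each normal subgroup acts homogeneously. Hence each Abelian normal subgroup embeds in the multiplicative group of a field, and is cyclic. Let $F$ be the Fitting subgroup. By a theorem of P. Hall [7, Section 1], each Sylow subgroup of $F$ is cyclic, or is a central product of a cyclic group and an extraspecial group. So $Z=Z(F)$ is cyclic, of order $z>1$ say, and $[F:Z]=e^{2}$, where $e$ is the degree of every irreducible character of $F$ which is faithful on $Z$.

\medskip
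All $\varphi(z)$ faithful linear characters of $Z$ occur in the given rational representation. Hence $d\geq e\varphi(z)\geq p-1$. As $z$ is odd, $z\leq\varphi(z)^{2}$, and so $|F|\leq d^{2}$. By a theorem of Gasch\"utz, $F/\Phi(H)$ is a faithful completely reducible module for $H/F$. The P\'alfy--Wolf bound for solvable linear groups then gives $[H:F]\leq|F|^{9/4}$ (see [7, Sections 1 and 3]). Thus $|H|\leq d^{13/2}$.

\medskip
Suppose that $d<p(p-1)$. Then $e=1$, since otherwise $e\geq p$. Also $z$ is prime, since otherwise $\varphi(z)\geq p(p-1)$. As $C_{H}(F)=F$, the index $j=[H:F]$ is an odd divisor of $z-1$. So $2j\leq z-1\leq d$, and $|H|=zj\leq d^{2}$. If $d<2p$, then $j<p$, which forces $j=1$.

\medskip
\noindent {\bf Proposition 7.3:} \emph{There is an absolute constant $c$, with $1<c<2$, such that $\omega(U)\leq c^{n}$ for every $\mathbb{Q}H$-module $U$ of dimension $n$. If $p\geq 17$, then also $\omega(U)\leq(3p)^{n/(p-1)}$.}

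\medskip
\noindent {\bf Proof:} Both bounds are multiplicative over direct sums, so we may suppose that $U$ is irreducible and non-trivial. Write $U=U_{1}\oplus\cdots\oplus U_{k}$, where $H$ permutes the summands transitively, and the stabilizer of $U_{1}$ induces an irreducible primitive group $H_{1}$ on $U_{1}$. Put $d=n/k$. We have $H_{1}\neq 1$, since otherwise $H$ would have a non-zero fixed vector in $U$.

\medskip
Let $K$ be the permutation group induced on the summands. Dixon [1] proved that a subgroup of odd order of ${\rm Sym}_{k}$ has order at most $3^{(k-1)/2}$. Therefore
$$\omega(U)^{1/n}\leq(\sqrt{3}\,|H_{1}|)^{1/d}.\eqno(7.1)$$

Suppose that $p\geq 17$. We apply Lemma 7.2 in three ranges, and in each range the resulting bound decreases with $d$. For $p-1\leq d<2p$, the right side of (7.1) is at most $(\sqrt{3}\,p)^{1/(p-1)}$. For $2p\leq d<p(p-1)$, it is at most $(4\sqrt{3}\,p^{2})^{1/(2p)}<(3p)^{1/p}$. For $d\geq p(p-1)$, it is at most $$d^{7/d}<p^{14/(p(p-1))}<p^{1/(p-1)}.$$ This proves the second assertion.

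\medskip
Now let $p$ be any odd prime. If $d\geq 64$, then (7.1) gives $\omega(U)^{1/n}\leq d^{7/d}\leq 2^{21/32}$.

\medskip
For $d<64$ we argue differently. Choose an $H_{1}$-stable lattice spanning $U_{1}$, and let $\Lambda$ be the direct sum of its translates. Then $\Lambda/2\Lambda=V_{1}\oplus\cdots\oplus V_{k}$. Lemma 5.1, whose proof applies to any finite group acting on a non-zero lattice, gives a non-zero $H_{1}$-invariant quadratic form on $V_{1}$. We transport it to each $V_{i}$. It takes the value $1$ on a proportion $x$ of $V_{i}$, where $\frac{1}{4}\leq x\leq\frac{3}{4}$.

\medskip
Evaluating these forms assigns to each vector of $\Lambda/2\Lambda$ a pattern in $\{0,1\}^{k}$. The vectors in one $H$-orbit have at most $|K|\leq 3^{k/2}$ different patterns. A pattern with $w$ entries equal to $1$ accounts for a proportion $x^{w}(1-x)^{k-w}$ of all vectors. For any $\sigma>1$, H\"older's inequality now gives $$\frac{\omega(U)}{2^{n}}\leq\left(3^{(\sigma-1)/2}\left(x^{\sigma}+(1-x)^{\sigma}\right)\right)^{k/\sigma}\leq g(\sigma)^{k/\sigma},$$ where $$g(\sigma)=3^{(\sigma-1)/2}\,\frac{1+3^{\sigma}}{4^{\sigma}}.$$ We have $g(1)=1$ and $g'(1)=\log(3^{5/4}/4)$, which is negative because $3^{5}<4^{4}$. Fix $\sigma>1$ with $\eta=g(\sigma)^{1/\sigma}<1$. Then $\omega(U)\leq 2^{n}\eta^{k}\leq(2\eta^{1/64})^{n}$. We may take $$c=\max\{2^{21/32},\,2\eta^{1/64}\}.$$

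\section{Conclusion of the proof of Theorem 1.2}

Part i) follows from Theorem 1.1 and Lemma 3.1. The lower bound in part ii) is Lemma 3.1.

\medskip
Now let $p$ be an odd prime with $p\leq p({\bf P})$, and let $G\leq{\rm GL}(L)$ have ${\bf P}$. Choose $H$ as in Proposition 6.1. Every orbit of $G$ on $V$ is a union of at most $[G:H]$ orbits of $H$. By Lemma 4.2, $$s(G,L)\leq 2n^{2}\,[G:H]\,\omega(L\otimes\mathbb{Q})=2^{o(n)}\,\omega(L\otimes\mathbb{Q}).$$

If $p({\bf P})$ is an odd prime, we take $p=p({\bf P})$, and Proposition 7.3 gives both upper bounds in part ii).

\medskip
If $p({\bf P})=\infty$, we may take any prime $p\geq 17$. This gives $$\limsup_{n\to\infty}r({\bf P},n)^{1/n}\leq(3p)^{1/(p-1)}.$$ The right side tends to $1$ as $p$ increases, which proves part iii).

\medskip
\noindent {\bf Remark 8.1:} The constant $c$ which our proof provides is very close to $2$. We do not know whether the lower bound $p^{1/(p-1)}$ is the true growth rate whenever $p=p({\bf P})$ is an odd prime.

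\section{References}

\noindent [1] Dixon, J.D., \emph{The maximum order of the group of a tournament}, Canadian Mathematical Bulletin, 10, (1967), 503--505.

\medskip
\noindent [2] Dutour Sikiri\'c, M., Haensch, A., Voight, J. and van Woerden, W.P.J., \emph{A canonical form for positive definite matrices}, arXiv:2004.14022, (2020).

\medskip
\noindent [3] Duncan, A., Heath, B. and Urech, C., \emph{Representations of finite subgroups of Cremona groups}, arXiv:2507.04474, (2025).

\medskip
\noindent [4] Heath, B., \emph{Maximal representation dimensions of algebraic tori of fixed dimension over arbitrary fields}, arXiv:2502.15513, (2025).

\medskip
\noindent [5] Lemire, N., \emph{Essential dimension of algebraic groups and integral representations of Weyl groups}, Transformation Groups, 9, (2004), 337--379.

\medskip
\noindent [6] L\"otscher, R., MacDonald, M., Meyer, A. and Reichstein, Z., \emph{Essential dimension of algebraic tori}, Journal f\"ur die reine und angewandte Mathematik, 677, (2013), 1--13.

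\medskip
\noindent [7] Manz, O. and Wolf, T.R., \emph{Representations of Solvable Groups}, London Mathematical Society Lecture Note Series 185, Cambridge University Press, (1993).

\medskip
\noindent [8] Robinson, G.R., \emph{Bounding the size of permutation groups and complex linear groups of odd order}, Journal of Algebra, 335, (2011), 163--170.

\medskip
\noindent [9] Robinson, G.R., \emph{Bounding the order of complex linear groups and permutation groups with selected composition factors}, arXiv preprint, (March 2023).

\medskip
\noindent [10] Tao, T. and Vu, V.H., \emph{Additive Combinatorics}, Cambridge University Press, (2006).

\medskip
\noindent [11] Taylor, D.E., \emph{The Geometry of the Classical Groups}, Heldermann, Berlin, (1992).

\end{document}
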